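\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}\newtheorem{defin}{Definition}
\theoremstyle{remark}\newtheorem{rem}{Remark}

\newcommand\cC{{\mathcal C}}\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\bR{{\mathbb R}}\newcommand\bT{{\mathbb T}}\newcommand\bZ{{\mathbb Z}}
\newcommand\leb{{\mathbf m}}\newcommand\bp{{\mathbf 0}}
\newcommand\corr{\operatorname{cor}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}

\title[Complete mixing asymptotics]{Complete mixing asymptotics for symplectic almost Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

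\begin{document}

\begin{abstract}
We expand to all orders the correlations of smooth observables for a class of area preserving toral maps with a neutral fixed point. The fixed point may be degenerate to any finite order, and no symmetry is required. We also find the leading term for all H\"older observables, with no assumption on the order.
\end{abstract}

\maketitle

\section{Introduction}
For a smooth Anosov map, the Ruelle resonances describe the correlations of smooth observables to arbitrary exponential precision. Much less is known when a neutral fixed point makes the decay polynomial. Young towers \cite{Yo} give upper bounds, and operator renewal theory \cite{Sa,Go} gives the leading term for observables supported away from the fixed point. For non-uniformly expanding maps it can also give further terms, see \cite{Go,MT}. Renewal theory was extended to invertible systems in \cite{LT,Ch,BMT}. In many applications \cite{BMT} leaves a logarithmic gap between the upper and lower bounds. B\'alint and Kom\'alovics \cite{BK} closed this gap for a class of systems including several billiards, with leading order asymptotics for observables supported in the inducing set.

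We consider the symplectic maps of Liverani and Martens \cite{LM}, which depend on a circle map $h$ with a single critical point. Such maps were explored numerically and heuristically in \cite{AP,ACC}. When $h$ is odd and its critical point is cubic, \cite{LM} bounds the correlations by $n^{-2}(\log n)^4$. Eslami and Liverani \cite{EL} improved this to $n^{-3}(\log n)^4$. They also proved a lower bound $n^{-3}(\log n)^{-1}$ for observables of non-zero mean that vanish near the fixed point. Theirs is the closest earlier result.

Here we obtain a full asymptotic series for the correlations, in powers of $n$ and $\log n$, whenever the critical point has finite order. This includes every analytic map in the class. The observables need not vanish near the fixed point. Like the contribution of a Ruelle resonance, each coefficient is a bilinear form of finite rank. We then drop the finite order assumption as well: for every smooth $h$ and all H\"older observables, the leading term is governed by the area of the set of points that stay near the fixed point for $n$ steps.

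We use neither Markov partitions nor invariant foliations. The combination of renewal theory with anisotropic spaces is due to Liverani and Terhesiu \cite{LT}. Our spaces are a simple variant of those in \cite{BT,FR}, and the comparison with $L^2$ that locates the spectrum is in the spirit of \cite{FRS}. Near the fixed point we replace the quasi-Hamiltonian of \cite{LM} by an exact one. The only result on mixing that we quote without proof is Gou\"ezel's renewal theorem.

Section \ref{sec:prelim} contains the statements. In Section \ref{sec:pass} we estimate long passages near the fixed point, and in Section \ref{sec:local} we expand their contribution to the correlations. Section \ref{sec:ret} studies the return operators. The theorems are proved in Section \ref{sec:mix}.

\begin{rem}[Notation]
Both $f\ll g$ and $f=\cO(g)$ mean $|f|\le Cg$, and $f\asymp g$ means $f\ll g\ll f$. The constant may depend on $h$ and on auxiliary choices (cutoffs, exponents, numbers of derivatives), but not on times, points or frequencies. A smooth function is \emph{flat} if its Taylor series at the origin is zero. We write $\leb$ for Lebesgue measure, $\langle f,g\rangle=\int fg\,d\leb$ and $\bar\Phi=\Phi-\int\Phi\,d\leb$.
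\end{rem}

\section{Preliminaries and results}\label{sec:prelim}
Let $T:\bT^2\to\bT^2$ be given by
\[
T(x,y)=(x+h(x)+y,\ h(x)+y),
\]
where $h\in\cC^\infty(\bT^1,\bT^1)$ satisfies
\begin{equation}\label{eq:hyp}
h(0)=h'(0)=0,\qquad h'(x)>0\quad\text{for }x\ne0.
\end{equation}
We also write $h$ for the increasing lift to $\bR$ that fixes $0$. The map $T$ preserves $\leb$ and fixes $\bp=(0,0)$. Either $h$ is flat, or it has \emph{finite order}:
\begin{equation}\label{eq:order}
h(x)=bx^{2m+1}+\cO(x^{2m+2})\quad\text{for some }b>0\text{ and some integer }m\ge1.
\end{equation}
Put $\sigma=1/m$ and $p=2m+2$ in the finite order case, and $\sigma=0$ in the flat case. Set
\[
\beta=1+2\sigma,\qquad \corr(\Phi,\Psi,n)=\int_{\bT^2}\bar\Phi\cdot\bar\Psi\circ T^n\,d\leb .
\]
The setting of \cite{LM,EL} is $m=1$ and $h$ odd.

\begin{defin}
A sequence $u_n$ in a Banach space has an \emph{expansion of type $\gamma$ up to order $K$} if
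\[
u_n=\sum_{\substack{i,j\ge0\\ \gamma+i/m+j\le K}}u_{ij}\,n^{-\gamma-i/m}\Big(\frac{\log n}{n}\Big)^j+\cO(n^{-K}).
\]
If no order is mentioned, this is required for every $K$.
\end{defin}

\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp} and \eqref{eq:order}. There are continuous bilinear forms $c_{ij}$ of finite rank on $\cC^\infty(\bT^2)$ with the following property. For every $K$ there exist $C,M$ such that, for all smooth $\Phi,\Psi$ and all $n\ge1$,
\[
\Big|\corr(\Phi,\Psi,n)-\sum_{\substack{i,j\ge0\\ \beta+i/m+j\le K}}\frac{c_{ij}(\Phi,\Psi)}{n^{\beta+i/m}}\Big(\frac{\log n}{n}\Big)^j\Big|\le \frac{C\norm{\Phi}_{\cC^M}\norm{\Psi}_{\cC^M}}{n^K}.
\]
Moreover $c_{00}(\Phi,\Psi)=C_h\bar\Phi(\bp)\bar\Psi(\bp)$, where, with $\mathrm B$ the beta function,
\[
C_h=\frac{2m}{m+2}\Big(1+\Big(\sin\frac\pi p\Big)^{p/m}\Big)\tau^{p/m},\qquad
\tau=\frac{\sqrt2}{p}\Big(\frac pb\Big)^{1/p}\mathrm B\Big(\frac1p,\frac12-\frac1p\Big).
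\]
\end{thm}

In particular, for every $K$ the decay is $\cO(n^{-K})$ for all smooth $\Psi$ and all $\Phi$ in a subspace of finite codimension. The next result shows that logarithms do occur, for instance when $\Phi=\Psi=\sin2\pi x$.

\begin{thm}\label{thm:cubic}
Let $m=1$ and let $\Phi,\Psi$ be smooth. Then
\[
\corr(\Phi,\Psi,n)=\frac{5\,\Gamma(1/4)^8}{96\pi^2b}\,\frac{\bar\Phi(\bp)\bar\Psi(\bp)}{n^3}+\frac{c_{10}(\Phi,\Psi)}{n^4}+\cO\Big(\frac{\log^2n}{n^5}\Big).
\]
If $\bar\Phi(\bp)=\bar\Psi(\bp)=0$, then
\[
\corr(\Phi,\Psi,n)=-\frac{3\,\Gamma(1/4)^8}{4\pi^2b^2}\,\partial_x\Phi(\bp)\,\partial_x\Psi(\bp)\,\frac{\log^2n}{n^5}+\cO\Big(\frac{\log n}{n^5}\Big).
\]
\end{thm}

To treat every $h$, fix a sufficiently small $\delta>0$ and define
\[
U=\{|x|<\delta,\ |x-y|<\delta\},\quad U_n=\bigcap_{j=0}^nT^{-j}U,\quad I_n(f,g)=\int_{U_n}f\cdot g\circ T^n\,d\leb .
\]

\begin{thm}\label{thm:all}
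Assume only \eqref{eq:hyp}. For all $\eta\in(0,1]$ and $\epsilon>0$ there is $C$ such that, for all $\Phi,\Psi\in\cC^\eta(\bT^2)$ and $n\ge1$,
\begin{equation}\label{eq:all}
|\corr(\Phi,\Psi,n)-I_n(\bar\Phi,\bar\Psi)|\le Cn^{-\beta-1+\epsilon}\norm{\Phi}_{\cC^\eta}\norm{\Psi}_{\cC^\eta}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:lim}
\lim_{n\to\infty}\frac{\corr(\Phi,\Psi,n)}{\leb(U_n)}=\bar\Phi(\bp)\bar\Psi(\bp).
\end{equation}
If $h$ has finite order, then $\leb(U_n)\sim C_hn^{-\beta}$. If $h$ is flat, then $n^{-1-\epsilon}\ll\leb(U_n)=o(n^{-1})$.
\end{thm}

\begin{rem}
Theorem 1 of \cite{EL} also states a bound $\cO(n^{-4+\epsilon})$ when $\int\Phi\,d\leb=0$. It is deduced from a result of \cite{BMT} on observables supported in the inducing set, and some condition at $\bp$ is needed. Indeed, by Theorem \ref{thm:cubic}, smooth observables have decay $o(n^{-3})$ exactly when $\bar\Phi(\bp)\bar\Psi(\bp)=0$. In that case the decay is $\cO(n^{-4})$.
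\end{rem}

\begin{rem}
For flat $h$ the correlations need not be summable, nor have an expansion as in Theorem \ref{thm:main}. If $h(x)=\operatorname{sgn}(x)e^{-1/x^2}$ near $0$, then $\leb(U_n)\sim2/(n\log n)$ by Lemma \ref{lem:area}. We do not treat the maps of low regularity proposed in \cite{EL}, since our method uses many derivatives of $h$.
\end{rem}

\section{Passages near the fixed point}\label{sec:pass}
In this section we assume only \eqref{eq:hyp}. We put $N=n+1$ and $d_j=1+\min(j,N-j)$. For $z\in U_n$ and $0\le j\le n$ write $T^jz=(\xi_{j+1},\xi_{j+1}-\xi_j)$, with all $|\xi_j|<\delta$. Then
\begin{equation}\label{eq:bvp}
\Delta\xi_j:=\xi_{j+1}-2\xi_j+\xi_{j-1}=h(\xi_j),\qquad 0<j<N.
\end{equation}
For given $s=\xi_0$ and $t=\xi_N$, the solutions are the critical points of the action $\sum_j\big(\frac12(\xi_{j+1}-\xi_j)^2+\int_0^{\xi_j}h\big)$. The action is coercive with positive definite Hessian, so there is exactly one solution, and it is smooth in $(s,t)$. The sequence $|\xi_j|$ is convex, because $h(\xi)$ has the sign of $\xi$. Hence $(s,t)\in(-\delta,\delta)^2$ are global coordinates on $U_n$.

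We need some facts on the linear equation $\Delta u_j=q_ju_j$ with $q_j\ge0$. Let $J$ and $J^*$ be its solutions with boundary values $(1,0)$ and $(0,1)$. Both are non-negative and convex, $J$ decreases and $J^*$ increases. Their Wronskian
\begin{equation}\label{eq:wr}
\varkappa=J_j(J^*_{j+1}-J^*_j)+J_j^*(J_j-J_{j+1})=J_1^*=J_{N-1}
\end{equation}
is independent of $j$ and at most $1/N$. The Dirichlet Green function $G(j,i)$ of $q-\Delta$ is proportional to $J^*_j$ for $j\le i$ and to $J_j$ for $j\ge i$. Also $G(i,i)\le d_i$, by comparison with $q=0$. Therefore
\begin{equation}\label{eq:green}
0\le G(j,i)J_i\le d_iJ_j .
\end{equation}
Let $\tilde J$ correspond to another potential $\tilde q\ge0$. Differentiating along the segment from $q$ to $\tilde q$ and using \eqref{eq:green} gives
\begin{equation}\label{eq:comp}
|\log(J_j/\tilde J_j)|\le\sum_id_i|q_i-\tilde q_i|,\qquad j<N.
\end{equation}
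From now on $q_j=h'(\xi_j)$. Then $J=\partial_s\xi$, $J^*=\partial_t\xi$ and $d\leb=\varkappa\,ds\,dt$.

\begin{lem}\label{lem:apriori}
On $U_n$ we have $|\xi_j|\ll d_j^{-\sigma}$, $|\xi_{j+1}-\xi_j|\ll d_j^{-1-\sigma}$ and $|h(\xi_j)|\ll d_j^{-2-\sigma}$. In particular $\xi_j\to0$ uniformly as $d_j\to\infty$. For every $l\ge2$,
\begin{equation}\label{eq:summ}
\sum_{0<j<N}d_j^{\,1-(l-1)(1+\sigma)}\max_{[\xi_j,\xi_{j+1}]}|h^{(l)}|\ll1.
\end{equation}
\end{lem}
\begin{proof}
Suppose $\xi_j>0$ and $0<j<N$; the negative case is similar. One neighbour is larger, say $\xi_{j+1}>\xi_j$. Then the sequence increases from $j$ on, and
\[
\delta>\xi_{i+k}\ge\xi_i+\tfrac12k(k-1)h(\xi_i),\qquad j\le i\le i+k\le N.
\]
Thus $h(\xi_j)\ll d_j^{-2}$. Under \eqref{eq:order} the same inequality shows that $\xi_i$ doubles within $\cO(\xi_i^{-m})$ steps. Summing a geometric series gives $N-j\ll\xi_j^{-m}$. This proves the first and third bounds. The second follows by interpolating between $\xi$ and $\Delta\xi$ on an interval of length $d_j/2$.

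Under \eqref{eq:order} we have $h''(x)\ll|x|^m$ and $h^{(l)}\ll1$, so the summands in \eqref{eq:summ} are $\cO(d_j^{-1-\sigma})$. If $h$ is flat and $x>0$, replace $h$ by zero on the negative axis and apply the Landau--Kolmogorov inequality on $(-\infty,x]$, with derivatives of orders $0,l,4l$. As $h$ is monotone, this gives $|h^{(l)}(x)|\ll|h(x)|^{3/4}$. The same holds for $x<0$, so the summands are $\cO(d_j^{-3/2})$.
\end{proof}

\begin{lem}\label{lem:pass}
Let $V$ be a neighbourhood of $\bp$. There is $c>0$ such that the following holds for large $n$, where $z\in U_n$ and $z'=T^nz$.
\begin{enumerate}
\item[(a)] If $z\notin V$, then $\partial_sz=(J_1,J_1-1)$ with $c\le J_1\le1-c$, and $\partial_sz'=(0,-\varkappa)$. For each $k$ we have $|\partial_s^kz|+|\partial_s^kz'|\ll1$ and $\partial_s^k\varkappa\ll\varkappa$.
\item[(b)] If $z'\notin V$, then $\partial_tz'=(1,1-J^*_{N-1})$ with $J_{N-1}^*\le1-c$, and $\partial_tz=(\varkappa,\varkappa)$. The bounds in (a) hold for $\partial_t^k$.
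\item[(c)] $\leb\{z\in U_n: z\notin V\text{ or }z'\notin V\}\ll n^{-\beta-1}$. If $z\notin V$ and $z'\notin V$, then $\varkappa\ll n^{-\beta-2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z\notin V$, with $s\ge0$, say. We claim that
\begin{equation}\label{eq:J}
J_j\ll(j+1)^{-1-\sigma}.
\end{equation}
Extend $\xi$ by one step using \eqref{eq:bvp}, and put $v_j=\xi_j-\xi_{j+1}$. Since $|\xi_j|$ is convex and becomes small after a bounded number of steps, $v_0\gg1$. We have $\Delta v_j=\tilde q_jv_j$, where $\tilde q_j$ is a value of $h'$ between $\xi_j$ and $\xi_{j+1}$. By Lemma \ref{lem:apriori} with $l=2$, $\sum d_j|q_j-\tilde q_j|\ll1$. By \eqref{eq:comp} it therefore suffices to prove \eqref{eq:J} for $\tilde J$.

Now $v=v_0\tilde J+v_N\tilde J^*$. If $v_N\ge0$, then $\tilde J_j\ll v_j\ll d_j^{-1-\sigma}$, and the claim follows because $\tilde J$ decreases. If $v_N<0$, then
\[
v_0(\tilde J_j-\tilde J_{j+1})\le v_j-v_{j+1}=h(\xi_{j+1})\ll d_j^{-2-\sigma}.
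\]
The left side decreases in $j$, so it is $\cO((j+1)^{-2-\sigma})$. Summing from $j$ to $N-1$ proves the claim.

Convexity and \eqref{eq:J} give $J_1\le1-c$, and $(2+q_1)J_1\ge1$ gives $J_1\ge c$. Next, $\partial_s^k\xi_j\ll J_j$ by induction on $k$. Indeed, for $k\ge2$ the sequence $\partial_s^k\xi$ has zero boundary values, and
\[
(q_i-\Delta)\partial_s^k\xi_i\ll J_i\sum_{l=2}^k|h^{(l)}(\xi_i)|J_i^{l-1},
\]
so \eqref{eq:green}, \eqref{eq:summ} and \eqref{eq:J} apply. Since $\varkappa=\partial_s\xi_{N-1}$, this proves (a). Reversing the index $j$ proves (b).

For (c), let $i=\lfloor N/4\rfloor$. Formula \eqref{eq:wr} at $j=\lfloor N/2\rfloor$ and convexity give $\varkappa\ll J_iJ^*_{N-i}/N$. By \eqref{eq:J} and its reversed version, $\varkappa\ll N^{-3-2\sigma}$ when $z,z'\notin V$. If we only know that $z\notin V$, we use instead $\int J^*_{N-i}\,dt\le2\sup|\xi_{N-i}|\ll N^{-\sigma}$. This bounds the measure by $\cO(N^{-2-2\sigma})$. The case $z'\notin V$ is symmetric.
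\end{proof}

\begin{lem}\label{lem:area}
If $h$ is flat, then $n^{-1-\epsilon}\ll\leb(U_n)=o(n^{-1})$ for every $\epsilon>0$. If $h(x)=\operatorname{sgn}(x)e^{-1/x^2}$ near $0$, then $\leb(U_n)\sim2/(n\log n)$.
\end{lem}
\begin{proof}
Suppose $h'=o(n^{-2})$ on $[-r_n,r_n]$. Then \eqref{eq:comp} with $\tilde q=0$ gives $\varkappa\sim1/n$ for $|s|,|t|\le r_n$, so $\leb(U_n)\ge(4+o(1))r_n^2/n$. Suppose next that $|\xi_k|,|\xi_{N-k}|\le r_n'$ on $U_n$. Using $\varkappa\le1/(N-2k)$ on $T^kU_n\subset U_{n-2k}$, we get $\leb(U_n)\le4r_n'^2/(N-2k)$.

Take $k=\lfloor\epsilon n\rfloor$ with $\epsilon$ small. By flatness and Lemma \ref{lem:apriori}, we may use $r_n=n^{-\epsilon/2}$ and $r_n'=o(1)$. In the example we may use $r_n=(1-\epsilon)(2\log n)^{-1/2}$ and $r_n'=(1+\epsilon)(2\log n)^{-1/2}$.
\end{proof}

\section{The local expansion}\label{sec:local}
In this section $h$ has finite order. Put
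\[
H_0=\frac{y^2}2-\frac{bx^p}{p},\qquad Z_0=y\partial_x+bx^{p-1}\partial_y,\qquad \Gamma_\nu(x,y)=(\nu x,\nu^{m+1}y),
\]
and $|z|_*=(x^p+y^2)^{1/p}$. Weights and homogeneity refer to the dilations $\Gamma_\nu$.

\subsection{An exact Hamiltonian}
The next lemma is a Hamiltonian version of an embedding theorem of Dumortier, Rodrigues and Roussarie \cite{DRR}. We prove it by the classical method of summing a flat error along orbits.

\begin{lem}\label{lem:flow}
Near $\bp$, the map $T$ is the time one map of a smooth Hamiltonian $H$ whose Taylor series is $H_0$ plus terms of weight greater than $p$.
\end{lem}
\begin{proof}
\emph{Step 1: formal solution.} On formal series, $f\mapsto f\circ T-f$ raises weights by at least $m$, and its leading part is $Z_0$. So the logarithm of $f\mapsto f\circ T$ is a formal vector field with leading part $Z_0$. Its flow has coefficients polynomial in time and preserves area at integer times, hence at all times. The field is therefore Hamiltonian. By Borel's lemma there is a smooth $H_1$ of the required form whose time one map differs from $T$ by a flat map. In particular $f=H_1\circ T-H_1$ is flat.

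\emph{Step 2: a first integral.} Lift $T$ to $\bR^2$ and cut $f$ off outside a small neighbourhood of $\bp$. Let $S=xy/|z|_*^{m+2}$. Since $Z_0(xy)=y^2+bx^p$, there is $c_0>0$ such that $Z_0S\ge c|z|_*^m$ on $\{|S|\le2c_0\}$. Also $Z_0\log|z|_*\le-c|z|_*^m$ on $\{S\le-c_0\}$. Choose a smooth non-decreasing $\varphi$ whose derivative is supported in $[-2c_0,2c_0]$ and is large on $[-c_0,c_0]$. Then $V=|z|_*e^{-\varphi(S)}\asymp|z|_*$ satisfies $Z_0\log V\le-cV^m$ on $\{S\le c_0\}$.

For $u=S$ and $u=\log V$, homogeneity gives $u\circ T-u=Z_0u+\cO(|z|_*^{m+1})$. Hence, for small $z$ and as long as the orbit stays in $\{S\le c_0\}$, the quantity $V^{-m}$ grows by a fixed amount at each step. Thus
\begin{equation}\label{eq:contr}
|T^nz|_*\ll(n+|z|_*^{-m})^{-1/m}.
\end{equation}
After the orbit enters $\{S>c_0\}$, it stays there for as long as it is near $\bp$. It never comes back, since $|x|$ and $|y|$ increase on the forward invariant set $\{xy>0\}$.

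Along an orbit segment satisfying \eqref{eq:contr} we have $h'\ll(j+1)^{-2}$ at time $j$. In the norms $|v_1|+(j+1)|v_2|$, the $j$th step therefore expands tangent vectors by at most $1+C/(j+1)$. So the derivative of $T^{n-j}$ at $T^jz$ is polynomially bounded in $n$. By variation of constants and induction on $k$, so is $D^kT^n(z)$. The analogous statements hold for $T^{-1}$ on $\{S\ge-c_0\}$.

Let $\kappa$ be a smooth function of $S$, equal to $1$ for $S\le-c_0/2$ and to $0$ for $S\ge c_0/2$. Then $\kappa f$ and $(1-\kappa)f$ are flat. By the preceding estimates,
\[
g=-\sum_{n\ge0}(\kappa f)\circ T^n+\sum_{n\ge1}((1-\kappa)f)\circ T^{-n}
\]
converges with all derivatives near $\bp$ and is flat. Since $g\circ T-g=f$, the function $H_2=H_1-g$ is $T$-invariant near $\bp$.

\emph{Step 3: correcting the time.} Let $Z_2$ and $\phi_2^t$ be the field and the flow of $H_2$, and let $P=\phi_2^{-1}\circ T$. The map $P$ preserves area and $H_2$, and $P-\mathrm{id}$ is flat. Since $|Z_2|\gg|z|^p$, the derivatives of $e=Z_2/|Z_2|$ grow at most polynomially at $\bp$. The equation $(\phi_2^tz-Pz)\cdot e(z)=0$ reads
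\[
\int_0^t\big(D\phi_2^u(z)e\big)\cdot e\,du=\frac{(Pz-z)\cdot e}{|Z_2(z)|}.
\]
The left side is smooth in $(t,z,e)$, with $t$-derivative $1$ at $t=0$. The right side is flat. So there is a flat solution $t(z)$. The points $\phi_2^{t(z)}z$ and $Pz$ lie within a flat distance of $z$, on a line parallel to $\nabla H_2(z)$, and on the same level of $H_2$. Hence they coincide.

The Jacobian of $z\mapsto\phi_2^{t(z)}z$ is $1+Z_2t$, so $Z_2t=0$. Thus $(1+t)\,dH_2$ is closed, and its primitive $H$ has time one map $\phi_2^{1+t}=T$.
\end{proof}

Apply the Morse lemma in $y$ with parameter $x$, and then take a $p$th root. This gives coordinates $(X,Y)=(x,y)+\cO(|z|^2)$ in which $H=H_0(X,Y)$. In them $d\leb=\rho\,dX\,dY$ with $\rho(\bp)=1$, and the Hamiltonian field is $Z=Z_0/\rho$. Extend $\rho$ smoothly to the plane with $\frac12\le\rho\le2$, and let $\phi^t$ be the incomplete flow of $Z$.

Fix a small open square $\mathcal B\subset(-\frac12,\frac12)^2$, centred at $\bp$, on which $T=\phi^1$. Take $\delta$ so small that $U\subset\mathcal B$. For $f,g\in\cC_c^\infty(\mathcal B)$ and real $t>0$ put
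\[
I_t(f,g)=\int f\cdot g\circ\phi^t\,\rho\,dX\,dY,
\]
with integrand zero where $\phi^t$ is undefined. Along orbits of $Z_0$ both $|X|$ and $|Y|$ are convex, so an orbit segment with ends in $\mathcal B$ lies in $\mathcal B$. Together with the convexity of $|\xi_j|$, this shows that the two definitions of $I_n(f,g)$ agree when $f,g$ are supported in $U$.

\subsection{Rescaled orbits}
We use an elementary case of the singular asymptotics lemma of \cite{BS}.

\begin{lem}\label{lem:sal}
Let $g(a,u)$ be smooth on $[0,1]^2$, and let $j\ge0$ and $K\ge m$ be integers. For $0<\nu\le1$,
\[
\int_\nu^1u^m(\log u)^jg(\nu/u,u)\,\frac{du}u=g_0(\nu)+\sum_{k=m}^K\sum_{i=1}^{j+1}g_{ki}\,\nu^k(\log\nu)^i,
\]
where $g_0\in\cC^K[0,1]$. For some $M$, both $g_0$ and $g_{ki}$ depend linearly and continuously on $g\in\cC^M$. If $j=0$, then $-g_{k1}$ is the Taylor coefficient of $(au)^k$ in $u^mg$.
\end{lem}
\begin{proof}
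Take $Q>K$. By Taylor's formula, $u^mg$ is a linear combination of terms $a^iu^k$, $a^iu^Qg_1(u)$, $a^Qu^kg_2(a)$ and $(au)^Qg_3(a,u)$, with $i<Q$ and $m\le k<Q$. Below, $P$ denotes a polynomial of degree at most $j+1$.

A term of the first kind gives $c\nu^i+\nu^kP(\log\nu)$. For $j=0$ it gives a logarithm only if $i=k$, namely $-\nu^k\log\nu$. For the second and third kinds write $\int_\nu^1=\int_0^1-\int_0^\nu$, in the variables $u$ and $a=\nu/u$ respectively. The integrals over $[0,1]$ are $c\nu^i$ and $\nu^kP(\log\nu)$, now with $\deg P\le j$. The integrals over $[0,\nu]$, and the terms of the fourth kind, are $\cO(\nu^Q(1+|\log\nu|)^{j+1})$, and each derivative costs at most a factor $\nu^{-1}$. So they belong to $\cC^K$.
\end{proof}

\begin{prop}\label{prop:local}
As $t\to\infty$, $I_t(f,g)$ has an expansion of type $\beta$, with coefficients $I_{ij}(f,g)$. Up to any given order, the coefficients and the constant in the remainder are $\cO(\norm f_{\cC^M}\norm g_{\cC^M})$ for some $M$. Moreover:
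\begin{enumerate}
\item[(a)] The expansion is of type $\beta+1$ if $f$ or $g$ vanishes near $\bp$, and of type $\beta+2$ if both do.
\item[(b)] $I_{00}(f,g)=C_hf(\bp)g(\bp)$, and each $I_{ij}$ has finite rank.
\item[(c)] Let $m=1$. Then $I_{01}=0$. If $f(\bp)=g(\bp)=0$, then
\[
I_t(f,g)=-\frac{12\tau^4}{b}\,\partial_xf(\bp)\,\partial_xg(\bp)\,t^{-5}\log^2t+\cO(t^{-5}\log t).
\]
\end{enumerate}
\end{prop}
\begin{proof}
In this proof ``smooth'' means of class $\cC^K$, with $K$ fixed but as large as we wish.

\emph{Step 1: the midpoint.} Let $\nu=t^{-1/m}$. Write the midpoint of an orbit segment as $\Gamma_\nu\zeta$. Its ends are $z_\pm=\Gamma_\nu\phi_\nu^{\pm1/2}\zeta$, where $\phi_\nu$ is the flow of $Z_0/(\rho\circ\Gamma_\nu)$. This flow is smooth in $\nu\ge0$, and
\begin{equation}\label{eq:mid}
I_t(f,g)=\nu^{m+2}\int f(z_-)g(z_+)\rho(\Gamma_\nu\zeta)\,d\zeta,\qquad\nu^{m+2}=t^{-\beta}.
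\end{equation}
Let $\theta_\pm(\zeta)\in(0,\infty]$ be the forward and backward blow-up times for $Z_0$. They are homogeneous of degree $-m$, and smooth on the open sets where they are finite. At least one is finite when $\zeta\ne\bp$. Hence the sets $\{\min\theta_\pm\ge c\}$, $c>0$, are compact. Since $\rho\le2$, the integrand of \eqref{eq:mid} vanishes outside $\{\min\theta_\pm\ge\frac14\}$. By a partition of unity it suffices to treat a small neighbourhood of an arbitrary point $\zeta_0$. Note that $d\theta_+$ and $d\theta_-$ are independent wherever both times are finite, by homogeneity and $Z_0\theta_\pm=\mp1$.

\emph{Step 2: the ends.} We describe $z_+$; the other end is symmetric. If $\theta_+(\zeta_0)>\frac12$, we call the end \emph{regular}. Then $z_+$ is smooth in $(\zeta,\nu)$ and is $\cO(\nu)$.

Suppose $\theta_+(\zeta_0)\le\frac12$. Fix $L$ large. For $\zeta$ near $\zeta_0$, the rescaled orbit crosses $|X|=L$ outwards at a time that is smooth in $(\zeta,\nu)$. For $a\in[L\nu,1]$ put
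\[
u=L\nu/a,\qquad \ell=\nu^m\log u .
\]
After that crossing, the unscaled orbit meets $|X|=a$ at the point
\begin{equation}\label{eq:end}
\pm\big(a,\ a^{m+1}E(\zeta,u)\big),\qquad E(\zeta,u)=\big(2b/p+2H_0(\zeta)(u/L)^p\big)^{1/2}.
\end{equation}
Let $\Theta_+$ be the rescaled time at which this happens. At fixed $(\zeta,\nu)$,
\begin{equation}\label{eq:dTheta}
\frac{d\Theta_+}{da}=\frac{u^m}{a}\cdot\frac{\rho}{L^mE},
\end{equation}
with $\rho$ evaluated at \eqref{eq:end}. Call the last factor $g_*(a,u,\zeta)$; it is smooth. Thus $\Theta_+$ is the crossing time plus $\int_u^1v^mg_*(au/v,v,\zeta)\,dv/v$. Apply Lemma \ref{lem:sal} with $u$ in place of $\nu$ and with $(a,\zeta)$ as parameters. The logarithmic terms are smooth multiples of $(au)^k\log u$ with $k\ge m$, hence of $\ell$. We conclude that $\Theta_+$ is a smooth function of $(\zeta,a,u,\ell)$, for $a,u\in[0,1]$. Letting $\nu\to0$ at fixed $a>0$, and then using continuity in $a$, we find
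\begin{equation}\label{eq:Theta0}
\Theta_+(\zeta,a,0,0)=\theta_+(\zeta).
\end{equation}

If $\theta_+(\zeta_0)<\frac12$ and $\nu$ is small, the orbit has left $\mathcal B$ for good before rescaled time $\frac12$. Such neighbourhoods contribute nothing. If $\theta_+(\zeta_0)=\frac12$, we call the end \emph{singular}. Where $g(z_+)\ne0$, the point $z_+$ is then \eqref{eq:end}, with $a$ determined by $\Theta_+=\frac12$. Here $u$ and $\ell$ are as small as we like, provided that $\nu$ and the neighbourhood of $\zeta_0$ are small.

\emph{Step 3: integration.} Suppose both ends are singular, and use primes for the variables of $z_-$. By \eqref{eq:Theta0} and the implicit function theorem, the equations $\Theta_+=\Theta_-=\frac12$ determine $\zeta$ as a smooth function of $(a,u,\ell,a',u',\ell')$, for $a,a'\in[0,1]$ and small $u,\ell,u',\ell'$. At fixed $\nu$, change variables from $\zeta$ to $(a,a')$. We have
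\[
d\zeta=|\det\partial_\zeta(\Theta_+,\Theta_-)|^{-1}\,\frac{d\Theta_+}{da}\,\frac{d\Theta_-}{da'}\,da\,da' .
\]
By \eqref{eq:dTheta}, the contribution to \eqref{eq:mid} is
\begin{equation}\label{eq:corner}
\nu^{m+2}\int_{L\nu}^1\int_{L\nu}^1(uu')^m\,\cG(\nu,a,u,\ell,a',u',\ell')\,\frac{da}a\,\frac{da'}{a'} .
\end{equation}
Here $\cG$ is $f(z_-)g(z_+)$ times a fixed smooth function. Cutoffs in $u,u'$ extend it to $u,u'\in[0,1]$ without changing the integral. If only $z_+$ is singular, we use $(a,H_0(\zeta))$ as coordinates instead. We get the same formula with the primed integration replaced by an integration in $H_0$ over a fixed interval. If both ends are regular, the integral in \eqref{eq:mid} is smooth in $\nu$.

Since $\ell,\ell'\ll\nu^m|\log\nu|$, we may replace $\cG$ by its Taylor polynomial in $\ell,\ell'$, with an error of arbitrarily high order. Then apply Lemma \ref{lem:sal} once for each singular end. A term $\ell^j$ carries the factor $\nu^{mj}$. It produces at most $j+1$ logarithms, and they come with a further factor $\nu^m$. So we obtain $\nu^{m+2}$ times an asymptotic power series in $\nu$ and $\nu^m\log\nu$. This is an expansion of type $\beta$. All the operations are linear and continuous in $\cG\in\cC^M$, which gives the stated bounds.

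\emph{Step 4: proof of (a) and (b).} If $g$ vanishes near $\bp$, only singular ends $z_+$ contribute, and $a$ is bounded below. Then $u$ and $\ell$ are smooth in $(a,\nu,\nu^m\log\nu)$, and $u^m$ supplies a factor $\nu^m=t^{-1}$. The same applies to $f$. This proves (a).

Dominated convergence in \eqref{eq:mid} gives $I_{00}=|\cD|f(\bp)g(\bp)$, where $\cD=\{\min\theta_\pm\ge\frac12\}$. For $e>0$, the level $H_0=\pm e$ consists of two orbits, each with lifetime $\tau_\pm e^{-m/p}$, where
\[
\tau_+=\sqrt2\Big(\frac pb\Big)^{1/p}\int_0^\infty\frac{dv}{\sqrt{1+v^p}},\qquad
\tau_-=\sqrt2\Big(\frac pb\Big)^{1/p}\int_1^\infty\frac{dv}{\sqrt{v^p-1}} .
\]
These beta integrals give $\tau_+=\tau$ and $\tau_-=\tau\sin(\pi/p)$. In energy and time coordinates,
\[
|\cD|=2\sum_\pm\int_0^\infty(\tau_\pm e^{-m/p}-1)_+\,de=\frac{2m}{m+2}\big(\tau_+^{p/m}+\tau_-^{p/m}\big)=C_h .
\]

Fix $(i,j)$. By \eqref{eq:mid}, $I_t(H^kf,g)=\cO(\nu^{pk})$. Also $I_t(Z^kf,g)=(-\partial_t)^kI_t(f,g)$. As all these functions have expansions, the expansions may be differentiated termwise, and $I_t(Z^kf,g)=\cO(t^{-\beta-k})$. So, for some $k$ independent of $g$, the distribution $I_{ij}(\cdot,g)$ annihilates all $H^kf$ and all $Z^kf$. Away from $\bp$ it is therefore supported on the four separatrices. In flow box coordinates $(s,H)$ along each of them, it is a combination of the distributions $s^{k_1}\delta_0^{(k_2)}(H)$ with $k_1,k_2<k$. Its order is bounded independently of $g$, and the distributions of bounded order supported at $\bp$ form a finite dimensional space. Hence $I_{ij}$ has finite rank.

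\emph{Step 5: proof of (c).} Choose the partition of unity symmetric under $\zeta\mapsto-\zeta$. By Lemma \ref{lem:sal}, a term $\nu^4\log\nu$ can only come from $\partial_a\cG$ at $\nu=a=u=\ell=0$, or from its primed analogue. If the other end is singular, we also have $a'=\ell'=0$ there. On the set where all these variables except $a$ vanish, \eqref{eq:Theta0} shows that $\cG$ equals
\[
f(\bp)\,(\rho g)\big(\pm(a,\sqrt{b/2}\,a^2)\big)
\]
times a factor independent of $a$. That factor is determined by $Z_0$ and the partition of unity. Opposite neighbourhoods have the same factor and opposite signs $\pm$, so their contributions cancel. Thus $I_{01}=0$.

Now let $f(\bp)=g(\bp)=0$. At a regular end $g(z_+)=\cO(\nu)$. At a singular end $ug(z_+)$ is $\nu$ times a smooth function. So neighbourhoods with a regular end contribute $\cO(\nu^5|\log\nu|)$, while \eqref{eq:corner} becomes
\[
\nu^5\iint\tilde\cG\,\frac{da}a\frac{da'}{a'}=\tilde\cG(0)\,\nu^5\log^2\nu+\cO(\nu^5|\log\nu|)
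\]
with $\tilde\cG$ smooth. There are four points with $\theta_+=\theta_-=\frac12$, two for each sign of $H_0$. Near them $|H_0|=\tau_\pm^4(\theta_++\theta_-)^{-4}$, so at them $d\zeta=4\tau_\pm^4\,d\theta_+d\theta_-$. The two ends have opposite signs of $X$ exactly when $H_0>0$. By \eqref{eq:dTheta}, the values $\tilde\cG(0)$ add up to
\[
\frac2b\cdot8(\tau_-^4-\tau_+^4)\,\partial_xf(\bp)\,\partial_xg(\bp).
\]
Since $\tau_-^4=\tau^4/4$, this proves (c).
\end{proof}

\section{Return operators}\label{sec:ret}
We return to the general assumption \eqref{eq:hyp}. Let $F=T^q$ with $q\in\{2,3\}$. Take a smooth $\psi:\bT^2\to[0,1]$ whose zero set is a small closed disc around $\bp$. We require that $\chi=1-\psi^2$ be supported in $\bigcap_{|i|\le3}T^iU$. We use $\psi^2$ in place of the indicator of an inducing set, and define
\begin{gather*}
R_Nf=\psi\prod_{j=1}^{N-1}\chi\circ F^{-j}\cdot(\psi f)\circ F^{-N}\quad(N\ge1),\\
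A_N\Phi=\psi\prod_{j=1}^{N}\chi\circ F^{-j}\cdot\Phi\circ F^{-N},\qquad
B_N\Psi=\psi\prod_{j=1}^{N}\chi\circ F^{j}\cdot\Psi\circ F^{N}\quad(N\ge0),\\
D_N(\Phi,\Psi)=\int\Phi\cdot\Psi\circ F^N\prod_{j=0}^N\chi\circ F^j\,d\leb .
\end{gather*}
Put $R(\lambda)=\sum\lambda^NR_N$, and define $A(\lambda)$ and $B(\lambda)$ likewise. Insert $\prod_{j=0}^n(\chi+\psi^2)\circ F^j=1$ in the correlation integral and expand the product. For $\Phi,\Psi$ of zero mean this gives
\begin{equation}\label{eq:renewal}
\begin{gathered}
\corr(\Phi,\Psi,qn)=D_n(\Phi,\Psi)+\cE_n,\\
\cE(\lambda):=\sum_n\cE_n\lambda^n=\big\langle(1-R(\lambda))^{-1}A(\lambda)\Phi,\,B(\lambda)\Psi\big\rangle .
\end{gathered}
\end{equation}
Since $\leb(U_n)\to0$, telescoping gives
\begin{equation}\label{eq:kac}
\begin{gathered}
R(1)\psi=R(1)^{\mathsf t}\psi=\psi,\qquad \langle R'(1)\psi,\psi\rangle=1,\\
\langle A(1)\Phi,\psi\rangle=\int\Phi\,d\leb,\qquad\langle\psi,B(1)\Psi\rangle=\int\Psi\,d\leb ,
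\end{gathered}
\end{equation}
where $\mathsf t$ denotes the transpose. For the identity involving $R'(1)$, note that $\sum_{N>i}\langle R_N\psi,\psi\rangle=\langle\psi,B_i1\rangle$.

By Lemma \ref{lem:apriori}, a long orbit segment in $U$ lies in $\{\chi=1\}$ except for a bounded number of steps at each end. Put $\alpha_\pm=\prod_{j=1}^{N_0}\chi\circ F^{\pm j}\in\cC^\infty_c(U)$, with $N_0$ large. Then, for large $N$,
\begin{equation}\label{eq:toI}
\begin{aligned}
\langle R_Nf,g\rangle&=I_{qN}(\psi\alpha_+f,\psi\alpha_-g),&\langle A_N\Phi,g\rangle&=I_{qN}(\chi\alpha_+\Phi,\psi\alpha_-g),\\
\langle f,B_N\Psi\rangle&=I_{qN}(\psi\alpha_+f,\chi\alpha_-\Psi),&D_N(\Phi,\Psi)&=I_{qN}(\chi\alpha_+\Phi,\chi\alpha_-\Psi).
\end{aligned}
\end{equation}

\subsection{Norm estimates}
Let $C_+=\{k_1k_2\ge0\}$, $C_-=\{k_1k_2<0\}$ and $|k|=|k_1|+|k_2|$. Put $W(k)=(1+|k|)^{\pm1}$ for $k\in C_\pm$. Let $\cH^r$ be the Hilbert space of distributions with norm
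\[
\norm f_r^2=\sum_{k\in\bZ^2}W(k)^{2r}|\hat f(k)|^2 .
\]
Its dual is $\cH^{-r}$. We identify operators with their matrices in the Fourier basis, and write
\[
\omega=W(l)/W(k),\qquad\Lambda=1+\max(|k|,|l|).
\]
The norm of $R_N$ on $\cH^r$ is the operator norm of $\omega^rR_N(l,k)$ on $\ell^2$.

The matrix $DT=\left(\begin{smallmatrix}1+h'&1\\h'&1\end{smallmatrix}\right)$ has determinant one and dominates the identity entrywise. All entries of $DT^2$ are positive away from $\bp$. Hence, on the support of $\psi$, the off-diagonal entries of $P=(DF^N)^{\mathsf t}$ are at least some $c_1\in(0,1)$, and
\begin{equation}\label{eq:cone}
\begin{aligned}
&Pl\in C_+,\quad |Pl|\ge(1+c_1)|l|,\quad\operatorname{dist}(Pl,C_-)\ge c_1|l|&&(l\in C_+),\\
&P^{-1}k\in C_-,\quad|P^{-1}k|\ge(1+c_1)|k|&&(k\in C_-).
\end{aligned}
\end{equation}
With $c_1=0$ these statements hold everywhere.

\begin{lem}\label{lem:matrix}
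There are $\vartheta\in(0,1)$ and $N_1\ge2$ such that, for every integer $Q\ge0$:
\begin{enumerate}
\item[(a)] If $N<N_1$ and $\omega>\vartheta$, then $R_N(l,k)\ll\Lambda^{-Q}$.
\item[(b)] If $N\ge N_1$, then $R_N(l,k)\ll N^{-\beta-2}$. If also $\omega>1/N$ and $\omega\ge\Lambda^{-1/4}$, then $R_N(l,k)\ll N^{-\beta-2}\Lambda^{-Q}$.
\item[(c)] The $l$th Fourier coefficient of $A_N\Phi$ is $\cO((1+N)^{-\beta-1}\norm\Phi_\infty)$. For $l\in C_+$ it is $\cO((1+N)^{-\beta-1}(1+|l|)^{-Q}\norm\Phi_{\cC^Q})$. The same holds for $B_N\Psi$, with $C_-$ in place of $C_+$.
\end{enumerate}
\end{lem}
\begin{proof}
The entry $R_N(l,k)$ is an oscillatory integral with phase $2\pi(k\cdot z-l\cdot F^Nz)$. In proving decay in $\Lambda$ we may assume that $\Lambda$ is large. This excludes the case $k\in C_+$, $l\in C_-$, where $\omega\le1/\Lambda$.

(a) Choose $\vartheta>1/(1+c_1)$. In each remaining case, \eqref{eq:cone} and $\omega>\vartheta$ give $|k-Pl|\gg\Lambda$. So the phase is non-stationary, and we integrate by parts.

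(b) Use \eqref{eq:toI} and the coordinates $(s,t)$ of Section \ref{sec:pass}. The amplitude has compact support, and the first bound is Lemma \ref{lem:pass}(c). For the second, let $\omega_1=\min(1,\omega)$. Either $k\in C_-$ and $1+|k|\ge\omega_1\Lambda$, or $l\in C_+$ and $1+|l|\ge\omega_1\Lambda$. In the first case Lemma \ref{lem:pass} shows that the $s$-derivative of the phase has modulus at least
\[
c|k|-CN^{-3}\Lambda\gg\omega_1\Lambda\ge\Lambda^{3/4},
\]
provided that $N_1$ is large. The higher $s$-derivatives of the phase are $\cO(\Lambda)$. The $s$-derivatives of the amplitude, which includes $\varkappa$, are $\cO(N^{-\beta-2})$. Each integration by parts in $s$ therefore gains $\Lambda^{-1/2}$. In the second case we integrate in $t$.

(c) The phase is now $-2\pi l\cdot F^Nz$. For $l\in C_+$ its $t$-derivative has modulus at least $c|l|$. Integrate by parts in $t$ and use Lemma \ref{lem:pass}(b),(c). For $B_N$ use $s$. Bounded $N$ are trivial.
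\end{proof}

\begin{prop}\label{prop:norm}
For all large integers $r$, the following bounds hold:
\[
\norm{R_N}_r\ll N^{-\beta-2},\qquad
\norm{A_N\Phi}_r+\norm{B_N\Phi}_{-r}\ll(1+N)^{-\beta-1}\norm\Phi_{\cC^{r+2}}.
\]
The essential norm of $R_N$ on $\cH^r$ is at most $\vartheta^r$ for $N<N_1$, and at most $N^{-r}$ for $N\ge N_1$.

Suppose $h$ has finite order, and let $K$ be given. If $r$, and then $M$, are large enough, then $R_N:\cH^r\to\cH^r$ has an expansion of type $\beta+2$ up to order $K$. Likewise $A_N:\cC^M\to\cH^r$ and $B_N:\cC^M\to\cH^{-r}$ have expansions of type $\beta+1$ up to order $K$. All the coefficients have finite rank.
\end{prop}
\begin{proof}
For $0<\varepsilon<1$ put
\[
\mathsf s_\varepsilon=\varepsilon^re^{-r|\log(\omega/\varepsilon)|}=\varepsilon^r\int_\bR\varepsilon^{-iv}\,W(l)^{iv}W(k)^{-iv}\,\frac{r\,dv}{\pi(r^2+v^2)}.
\]
Since $\norm{R_N}_{L^2}\le1$, the matrix $\mathsf s_\varepsilon R_N(l,k)$ has norm at most $\varepsilon^r$ on $\ell^2$. Also $0\le\mathsf s_\varepsilon\le\omega^r$, with $\mathsf s_\varepsilon=\omega^r$ for $\omega\le\varepsilon$. Take $\varepsilon=\vartheta$ if $N<N_1$, and $\varepsilon=1/N$ otherwise. Let $\Omega=\{\omega\ge\Lambda^{-1/4}\}$. Off $\Omega$ we have $\omega^r\le\Lambda^{-r/4}$, and everywhere $\omega^r\le\Lambda^{2r}$. So, for $r>8$, Lemma \ref{lem:matrix} bounds the Hilbert--Schmidt norm of $(\omega^r-\mathsf s_\varepsilon)R_N$ by $\cO(N^{-\beta-2})$. This gives the norm and the essential norm of $R_N$. The bounds on $A_N$ and $B_N$ follow from Lemma \ref{lem:matrix}(c).

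Now let $h$ have finite order. By \eqref{eq:toI} and Proposition \ref{prop:local}, each entry has an expansion of type $\beta+2$. Let $P_N(l,k)$ be its sum up to order $2K$, and let $R_{ij}(l,k)$ be the coefficients in this sum. For some $M_0$ independent of $r$,
\[
R_{ij}(l,k)\ll\Lambda^{M_0},\qquad (R_N-P_N)(l,k)\ll N^{-2K}\Lambda^{M_0}.
\]
We claim that $R_{ij}(l,k)\ll\Lambda^{-Q}$ on $\Omega$, for every $Q$. Let $N^{-\gamma}$ be the power multiplying $R_{ij}$, and expand up to order $\gamma+2$. A fixed linear combination of the values at $N,2N,4N,\dots$ eliminates the other powers. The remaining polynomial in $\log N$ is recovered by interpolation. Hence
\[
R_{ij}(l,k)\ll N^{\gamma+1}\sup_{N'\ge N}|R_{N'}(l,k)|+N^{-1}\Lambda^{M_1}
\]
for some $M_1$. Taking $N$ to be a high power of $\Lambda$ and using Lemma \ref{lem:matrix}(b) proves the claim.

Fix $r_0>4M_0+8$. Then the matrices $\omega^rR_{ij}$ are Hilbert--Schmidt for all $r\ge r_0$. Let $r\ge r_0+K$ and $N\ge N_1$, and write $\mathsf s=\mathsf s_{1/N}$. Entrywise,
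\[
\omega^r(R_N-P_N)=\mathsf sR_N+1_{\omega>1/N}\,\omega^r(R_N-P_N)-\mathsf s\big(1_{\omega>1/N}R_N+1_{\omega\le1/N}P_N\big).
\]
The first term has norm at most $N^{-r}$. The second has Hilbert--Schmidt norm $\cO(N^{-K})$. Off $\Omega$ this follows from $\omega^r\le\Lambda^{-r/4}$; on $\Omega$ we take the geometric mean of the bounds $N^{-2K}\Lambda^{M_0}$ and $\Lambda^{-Q}$. The third also has Hilbert--Schmidt norm $\cO(N^{-K})$, because $\mathsf s\le N^{r_0-r}\omega^{r_0}$. This proves the expansion of $R_N$.

For $A_N\Phi$, the remainder at frequency $l$ is $\cO(N^{-2K}(1+|l|)^{M_0}\norm\Phi_{\cC^{M_0}})$. On $C_-$ the weight $W^r$ absorbs the growth in $l$. On $C_+$ the coefficients decay rapidly, by Lemma \ref{lem:matrix}(c) and the argument for the claim, and we again take a geometric mean. Only finitely many derivatives of $\Phi$ are used. The case of $B_N$ is symmetric. The ranks are finite by Proposition \ref{prop:local}(b).
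\end{proof}

\subsection{The spectrum}
\begin{prop}\label{prop:spec}
Let $r$ be large and $|\lambda|\le1$. The spectral radius of $R(\lambda)$ on $\cH^r$ is at most $1$. If $\lambda\ne1$, then $1-R(\lambda)$ is invertible. The eigenvalue $1$ of $R(1)$ is isolated and simple, with projection $f\mapsto\langle f,\psi\rangle\psi/\langle\psi,\psi\rangle$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:norm} the essential norm of $R(\lambda)$ is less than $1$. So $(\mu-R(\lambda))^{-1}$ is meromorphic near $\{|\mu|\ge1\}$, with polar parts of finite rank.

Put $\pi_N=\prod_{j=1}^{N-1}\chi\circ F^j$. Telescoping gives $\sum_N\pi_N\,\psi^2\circ F^N\le1$, and similarly backwards in time. By Cauchy--Schwarz,
\[
|\langle R(\lambda)f,g\rangle|\le\sum_N\int\pi_N\,|f\cdot\psi\circ F^N|\,|\psi\cdot g\circ F^N|\,d\leb\le\norm f_{L^2}\norm g_{L^2}.
\]
The resolvents on $L^2$ and on $\cH^r$ have the same matrix for large $|\mu|$, hence for $|\mu|>1$. So there are no poles with $|\mu|>1$, and the pole at $\mu=1$ is at most simple. By the mean ergodic theorem, its residue $\Pi$ is an orthogonal projection in $L^2$. Being self-adjoint and bounded on $\cH^r$, the operator $\Pi$ is also bounded on $\cH^{-r}$. Its range is spanned by images of trigonometric polynomials, so it lies in $\cH^r\cap\cH^{-r}\subset\cC^1$.

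Thus any $f\ne0$ in $\cH^r$ with $R(\lambda)f=f$ is $\cC^1$. It vanishes outside the connected open set $O=\{\psi>0\}$. Expanding the square gives
\[
\sum_N\int\pi_N\,|\lambda^Nf\cdot\psi\circ F^N-\psi\cdot f\circ F^N|^2\,d\leb\le2\norm f_{L^2}^2-2\norm f_{L^2}^2=0 .
\]
So $u=f/\psi$ satisfies $u\circ F^N=\lambda^Nu$ at first returns to $O$, and therefore on all of $O\cap F^{-N}O$. Recurrence forces $|\lambda|=1$. Differentiating, we get $((DF^N)^{\mathsf t})^{-1}\nabla u=\lambda^{-N}(\nabla u)\circ F^N$ on that set, for every $N\in\bZ$.

Almost every point of $O$ returns infinitely often, in both time directions, to a compact subset of $O$. Along these times the right side is bounded. By \eqref{eq:cone}, however, the images of a non-zero real covector tend to infinity in at least one time direction. Hence $\nabla u=0$, and $f$ is a multiple of $\psi$. Since $O\cap F^{-1}O\ne\emptyset$, we get $\lambda=1$. The formula for the projection follows from \eqref{eq:kac}.
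\end{proof}

\section{Mixing rates}\label{sec:mix}
We may assume that $\Phi$ and $\Psi$ have zero mean. The term $D_n$ in \eqref{eq:renewal} is described by \eqref{eq:toI}, so it remains to study $\cE_n$. We write $\psi\otimes\psi$ for the operator $f\mapsto\langle f,\psi\rangle\psi$.

\subsection{The full expansion}
Let $h$ have finite order, and put $w=1-\lambda$. For $a\ge0$ the $n$th Taylor coefficient of $w^a\log^jw$ is
\begin{equation}\label{eq:transfer}
\partial_a^j\,\frac{\Gamma(n-a)}{\Gamma(-a)\,n!}\sim\sum_{k\ge0}n^{-a-1-k}P_k(\log n),
\end{equation}
by Stirling's formula (see \cite{FO}). The polynomials $P_k$ have degree at most $j$ if $a\notin\bZ$, and at most $j-1$ if $a\in\bZ$, with equality for $k=0$. We call $w^a\log^jw$ \emph{singular} unless $a\in\bZ$ and $j=0$. We call $a-j$ its \emph{index}.

Let $\cF_K$ consist of the Banach space valued functions, defined near $1$ on the unit circle, of the form
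\[
\sum u_{a,j}\,w^a\log^jw+\mathcal R .
\]
The sum is finite, with $a\in\frac1m\bZ$ and $0\le j\le a$. The remainder is $\cC^K$ away from $1$ and satisfies $\partial^k\mathcal R\ll|w|^{K-k}$ for $k\le K$. This class is closed under products. If an operator valued $u\in\cF_K$ is invertible at $1$, then $u^{-1}\in\cF_K$, by a sufficiently long finite Neumann series. Indices add under products. Every singular term of a product, or of an inverse, contains a singular term of the original functions as a factor.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an integer $K$, and apply Proposition \ref{prop:norm} up to order $K+3$. The relations \eqref{eq:transfer} are triangular. So we can subtract finitely many singular terms from $R$, $A$ and $B$ and leave Taylor coefficients that are $\cO(n^{-K-3})$. Hence these three functions belong to $\cF_{K+1}$ and are $\cC^{K+1}$ on the rest of the circle. Their singular terms have coefficients of finite rank. Put $\beta_*=\lceil\beta\rceil-1\ge1$. The singular terms of $A$ and $B$ have index at least $\beta_*$, and those of $R$ have index at least $\beta_*+1$.

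By Proposition \ref{prop:spec}, the operator $G(\lambda)=(1-R(\lambda)+\psi\otimes\psi)^{-1}$ exists near $1$ in the closed disc. The inversion formula for a rank one perturbation gives
\begin{equation}\label{eq:E}
\cE=\langle GA\Phi,B\Psi\rangle+w\cdot\frac{u_1}w\cdot\frac{u_2}w\cdot\Big(\frac{u_0}w\Big)^{-1},
\end{equation}
where
\[
u_0=1-\langle G\psi,\psi\rangle,\qquad u_1=\langle GA\Phi,\psi\rangle,\qquad u_2=\langle G\psi,B\Psi\rangle .
\]
These functions are $\cC^1$ near $1$ in the closed disc. By \eqref{eq:kac} they vanish at $1$, and $u_0'(1)=-\langle\psi,\psi\rangle^{-2}\ne0$. So $\cE$ is continuous on the closed disc and $\cC^K$ on the circle away from $1$. Each $u_i/w$ lies in $\cF_K$, with singular terms of index at least $\beta_*-1$.

It follows that $\cE\in\cF_K$, as a function with values in the bilinear forms on the zero mean functions in $\cC^M$. Its singular terms have index at least $\beta_*$. Their coefficients have finite rank. Indeed, in the first summand of \eqref{eq:E} each contains a factor of finite rank, and in the second each is a finite sum of products of linear forms.

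After subtracting the explicit terms, we are left with a function on the circle whose $K$th derivative is bounded. Its Fourier coefficients are $\cO(n^{-K})$. By \eqref{eq:transfer}, the singular terms contribute terms $n^{-\gamma}\log^jn$ with $\gamma\in\frac1m\bZ$ and $\gamma-j>\beta$. To see the strict inequality, note that $\gamma-j\ge\beta_*+2$ if $a\in\bZ$. If $a\notin\bZ$, then $\gamma-j$ is a non-integer which is at least $\lceil\beta\rceil$. Thus
\begin{equation}\label{eq:Etype}
\cE_n\text{ has an expansion of type }\beta+1/m .
\end{equation}
Together with Proposition \ref{prop:local}, applied to $D_n$, this proves the theorem along the multiples of $q$, including the value of $c_{00}$.

Replacing $\Psi$ by $\Psi\circ T^i$, $0\le i<q$, and re-expanding gives an expansion of type $\beta$ along each residue class modulo $q$. This holds for $q=2$ and for $q=3$. Each class modulo $2$ meets each class modulo $3$ in an infinite set, on which the coefficients are uniquely determined. So all these expansions coincide.
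\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
For $m=1$ we have $\tau^4=\Gamma(1/4)^8/(16\pi^2b)$ and $C_h=5\tau^4/6$. By \eqref{eq:Etype} and Proposition \ref{prop:local}(c), $c_{01}=0$. This gives the first formula.

Suppose $\Phi(\bp)=\Psi(\bp)=0$. By \eqref{eq:toI} and Proposition \ref{prop:local}(c), the expansions of $A_N\Phi$ and $B_N\Psi$ have no term $N^{-4}$. So all singular terms of $A\Phi$, $B\Psi$ and $R$ have $a\ge4$. By \eqref{eq:E} the same is true of $\cE$. Since the indices are at least $\beta_*=2$, formula \eqref{eq:transfer} gives $\cE_n=\cO(n^{-5}\log n)$. Proposition \ref{prop:local}(c), applied to $D_n$, now gives the second formula along the multiples of $q$. By Theorem \ref{thm:main} it holds for all $n$.
\end{proof}

\subsection{H\"older observables and flat maps}
We use the following case of \cite[Theorem 1.1]{Go}. Let $R_N$ be bounded operators on a Banach space with $\sum_{N>n}\norm{R_N}\ll n^{-\alpha}$, where $\alpha\ge2$. Suppose that $1-R(\lambda)$ is invertible for $|\lambda|\le1$, $\lambda\ne1$. Suppose also that $1$ is a simple isolated eigenvalue of $R(1)$, whose projection satisfies $\Pi R'(1)\Pi=\mu\Pi$ with $\mu\ne0$. Then the Taylor coefficients of $(1-R(\lambda))^{-1}$ are
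\[
S_n=\mu^{-1}\Pi+\mu^{-2}\sum_{k>n}\sum_{N>k}\Pi R_N\Pi+\cO(n^{-\alpha}\log n).
\]
By Propositions \ref{prop:norm} and \ref{prop:spec} and by \eqref{eq:kac}, this applies with $\alpha=\beta+1$. It yields scalars $e_i$ with
\begin{equation}\label{eq:gou}
S_n=\Big(\sum_{i\le n}e_i\Big)\psi\otimes\psi+\cO(n^{-\beta-1}\log n),\qquad e_i\ll(1+i)^{-\beta-1}.
\end{equation}

Fix a non-integer $\gamma\in(\frac32,\beta+1)$. For a sequence $f$ in a normed space put $[f]=\sup_i(1+i)^\gamma\norm{f_i}$; a subscript indicates the norm. Convolutions satisfy $[f*g]\le C_\gamma[f][g]$. By Proposition \ref{prop:norm} we can fix $r$ so large that the essential norm of each $R_N$ is at most $(1+N)^{-\gamma}/(4C_\gamma)$. The next lemma lets us approximate H\"older observables by smooth ones.

\begin{lem}\label{lem:LY}
For every $\epsilon>0$, uniformly in $k\ge0$ and in smooth $\Phi$,
\begin{gather*}
[R^{*k}]_r\ll e^{\epsilon k},\\
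[R^{*k}*A\Phi]_r+[(R^{\mathsf t})^{*k}*B\Phi]_{-r}\ll2^{-k}\norm\Phi_{\cC^{r+2}}+e^{\epsilon k}\norm\Phi_\infty .
\end{gather*}
\end{lem}
\begin{proof}
The function $R(\lambda)$ is $\cC^\gamma$ on the circle. By Proposition \ref{prop:spec}, so is $(\mu-R(\lambda))^{-1}$, uniformly for $|\mu|=e^\epsilon$. Cauchy's formula bounds the $\cC^\gamma$ norm of $R(\lambda)^k$ by $\cO(e^{\epsilon k})$. This gives the first estimate.

By the choice of $r$, and since $(1+N)^\gamma\norm{R_N}_r\to0$, we can write $R=R^{(1)}+R^{(2)}$. Here $C_\gamma[R^{(1)}]_r\le\frac12$, and $R^{(2)}$ consists of finitely many matrices, each with finitely many non-zero entries. Hence, for sequences of smooth functions,
\[
[R*f]_r\le\tfrac12[f]_r+C[f]_{L^1}.
\]
The operators $R_N$ and $A_N$ are positive, and $\norm g_{L^1}=\hat g(0)\le\norm g_r$ for $g\ge0$. Therefore
\[
[R^{*k}*A\Phi]_{L^1}\le\norm\Phi_\infty[R^{*k}*A1]_r\ll e^{\epsilon k}\norm\Phi_\infty .
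\]
Iterating gives the estimate for $A$. The one for $B$ is proved in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $q=2$, and let $\Phi,\Psi$ have zero mean and $\cC^\eta$ norm at most one. Fix $n$. Mollifying at scale $n^{-4/\eta}$ preserves the means and changes the observables by $\cO(n^{-4})$ in the supremum norm. Since $\beta+1\le4$, we may thus assume that they are smooth and bounded by one, with $\cC^{r+2}$ norms $\cO(n^{C_0})$. Let $L=\lceil C_0\log_2n\rceil$ and write
\[
S=\sum_{k<2L}R^{*k}+R^{*L}*S*R^{*L}.
\]
By positivity, the contribution of the first sum to $\cE_n$ is bounded by its value for $\Phi=\Psi=1$. By Lemma \ref{lem:LY} this is $\cO(n^{-\gamma+\epsilon})$, for every $\epsilon>0$.

For the last term put $f=R^{*L}*A\Phi$ and $g=(R^{\mathsf t})^{*L}*B\Psi$. Lemma \ref{lem:LY} gives $[f]_r[g]_{-r}\ll n^\epsilon$. So the error term of \eqref{eq:gou} contributes $\cO(n^{-\gamma+\epsilon})$. The main term contributes $(e*v)_n$, where
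\[
v_k=\sum_{i+j\le k}f_i'g_j',\qquad f_i'=\langle f_i,\psi\rangle,\qquad g_j'=\langle\psi,g_j\rangle .
\]
By \eqref{eq:kac}, $\sum f_i'=\sum g_j'=0$. Their partial sums up to $k$ are therefore $\cO([f]_r(1+k)^{1-\gamma})$ and $\cO([g]_{-r}(1+k)^{1-\gamma})$. Splitting $v_k$ into the ranges $\{i,j\le k/2\}$, $\{i>k/2\}$ and $\{j>k/2\}$, we obtain
\[
v_k\ll n^\epsilon\Big((1+k)^{2-2\gamma}+(1+k)^{-\gamma}\sum_{i\le k}(1+i)^{1-\gamma}\Big)\ll n^\epsilon(1+k)^{-\gamma'},
\]
where $\gamma'=\min(\gamma,2\gamma-2)>1$. Hence $\cE_n\ll n^{-\gamma'+\epsilon}$. Since $\beta\ge1$, we have $\gamma'\to\beta+1$ as $\gamma\to\beta+1$.

By \eqref{eq:toI} and Lemma \ref{lem:pass}(c), $D_n(\Phi,\Psi)=I_{2n}(\Phi,\Psi)+\cO(n^{-\beta-1})$. This proves \eqref{eq:all} at even times. For odd times replace $\Psi$ by $\Psi\circ T$, and note that $\leb(U_{2n}\setminus U_{2n+1})\ll n^{-\beta-1}$ by the same lemma.

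If $h$ is flat, the size of $U_n$ is given by Lemma \ref{lem:area}. If $h$ has finite order, apply Proposition \ref{prop:local} with $f=g=\chi$. By Lemma \ref{lem:pass}(c), this gives $\leb(U_n)\sim C_hn^{-\beta}$. In both cases $n^{-\beta-1+\epsilon}=o(\leb(U_n))$ for small $\epsilon$. Finally, Lemma \ref{lem:pass}(c) shows that, outside a subset of $U_n$ of measure $o(\leb(U_n))$, both $z$ and $T^nz$ lie in any prescribed neighbourhood of $\bp$. So $I_n(\bar\Phi,\bar\Psi)/\leb(U_n)\to\bar\Phi(\bp)\bar\Psi(\bp)$, and \eqref{eq:lim} follows from \eqref{eq:all}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACC} R.~Artuso, L.~Cavallasca and G.~Cristadoro. Dynamical and transport properties in a family of intermittent area-preserving maps. \emph{Phys. Rev. E} 77 (2008), 046206.
\bibitem{AP} R.~Artuso and A.~Prampolini. Correlation decay for an intermittent area-preserving map. \emph{Phys. Lett. A} 246 (1998), 407--411.
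\bibitem{BT} V.~Baladi and M.~Tsujii. Anisotropic H\"older and Sobolev spaces for hyperbolic diffeomorphisms. \emph{Ann. Inst. Fourier} 57 (2007), 127--154.
\bibitem{BK} P.~B\'alint and \'A.~Kom\'alovics. Improved estimates of statistical properties in some non-uniformly hyperbolic dynamical systems. arXiv:2501.16102.
\bibitem{BMT} H.~Bruin, I.~Melbourne and D.~Terhesiu. Sharp polynomial bounds on decay of correlations for multidimensional nonuniformly hyperbolic systems and billiards. \emph{Ann. H. Lebesgue} 4 (2021), 407--451.
\bibitem{BS} J.~Br\"uning and R.~Seeley. Regular singular asymptotics. \emph{Adv. Math.} 58 (1985), 133--148.
\bibitem{Ch} S.~W.~Chart. Limit theorems for generalized baker's transformations. arXiv:1606.02004.
\bibitem{DRR} F.~Dumortier, P.~R.~Rodrigues and R.~Roussarie. \emph{Germs of diffeomorphisms in the plane}. Lecture Notes in Math. 902, Springer, 1981.
\bibitem{EL} P.~Eslami and C.~Liverani. Mixing rates for symplectic almost Anosov maps. arXiv:2003.07551.
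\bibitem{FR} F.~Faure and N.~Roy. Ruelle--Pollicott resonances for real analytic hyperbolic maps. \emph{Nonlinearity} 19 (2006), 1233--1252.
\bibitem{FRS} F.~Faure, N.~Roy and J.~Sj\"ostrand. Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances. \emph{Open Math. J.} 1 (2008), 35--81.
\bibitem{FO} P.~Flajolet and A.~Odlyzko. Singularity analysis of generating functions. \emph{SIAM J. Discrete Math.} 3 (1990), 216--240.
\bibitem{Go} S.~Gou\"ezel. Sharp polynomial estimates for the decay of correlations. \emph{Israel J. Math.} 139 (2004), 29--65.
\bibitem{LM} C.~Liverani and M.~Martens. Convergence to equilibrium for intermittent symplectic maps. \emph{Comm. Math. Phys.} 260 (2005), 527--556.
\bibitem{LT} C.~Liverani and D.~Terhesiu. Mixing for some non-uniformly hyperbolic systems. \emph{Ann. Henri Poincar\'e} 17 (2016), 179--226.
\bibitem{MT} I.~Melbourne and D.~Terhesiu. Operator renewal theory and mixing rates for dynamical systems with infinite measure. \emph{Invent. Math.} 189 (2012), 61--110.
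\bibitem{Sa} O.~Sarig. Subexponential decay of correlations. \emph{Invent. Math.} 150 (2002), 629--653.
\bibitem{Yo} L.-S.~Young. Recurrence times and rates of mixing. \emph{Israel J. Math.} 110 (1999), 153--188.
\end{thebibliography}

\end{document}
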